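\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\DV}{DV}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inn}{int}
\newcommand{\MK}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{A Short Proof of the Isodiametric Inequality with Lattice-Point
Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the origin-symmetric convex bodies of a given volume whose
interior meets a lattice $L$ only in the origin. Hern\'andez Cifre,
Sch\"urmann and Vallentin showed that the least diameter is attained by
a ball truncated by the Dirichlet-Voronoi cell of $2L$. We obtain this
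theorem by integrating one pointwise inequality. The equality case gives
their uniqueness theorem for every volume below Minkowski's bound,
without the structure theory of parallelohedra or Fedorov's
classification. At the bound itself, we show that uniqueness fails
for $\Z^3$.
\end{abstract}

\section{Introduction}

Throughout, $L$ is a lattice of full rank in $\R^d$, $d\ge2$, and $B(r)$
is the closed Euclidean ball of radius $r$ about the origin. We write
$\MK_L$ for the set of convex bodies $K=-K$ whose interior $\inn K$ meets
$L$ only in the origin. By symmetry, $K\subseteq B(r)$ holds exactly when
$\diam K\le 2r$. Minkowski's first theorem bounds the volume of these
bodies by $2^d\det L$. The following question was studied in \cite{HSV}.

\begin{problem}
For $0<V\le 2^d\det L$, which bodies of volume $V$ in $\MK_L$ have the
least diameter?
\end{problem}

Such bodies are called {\em extremal}. Hern\'andez Cifre and Scott
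\cite{HS} treated the plane. Hern\'andez Cifre, Sch\"urmann and Vallentin
found an extremal body for every $L$ and $V$ \cite[Th.~2.1]{HSV}. They
conjectured that it is unique, and stated this as a theorem for $d\le3$
and for a list of classical lattices \cite[Th.~2.3]{HSV}.

We prove their extremality theorem in full in Section~\ref{sec:proof}.
Counting modulo a lattice goes back to Minkowski and Blichfeldt
\cite{Bli}, and the idea of doing so in the Dirichlet-Voronoi cell is
that of \cite{HSV}. We keep this idea and dispense with the other steps:
the passage to a dual maximization problem, the rescaling, and the case
distinction that invokes the classical isodiametric inequality.

The larger saving concerns uniqueness. The proof in \cite{HSV} uses the
theorem of Venkov and McMullen on belts, Fedorov's classification of
three-dimensional parallelohedra, and an inspection of the five types.
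In Section~\ref{sec:equality} these are replaced by an argument with one
cylinder and a count in $L/2L$. We exclude the single value
$V=2^d\det L$, because there \cite[Th.~2.3]{HSV} is false as stated, and
so is the conjecture. Section~\ref{sec:remarks} gives a counterexample
and recovers uniqueness at this value for some of the lattices.

\section{Main Results}

Call $x,x'\in\R^d$ {\em congruent}, written $x\equiv x'$, if
$x-x'\in2L$. The vectors that are shortest in their congruence class form
the Dirichlet-Voronoi cell
\[
P=\DV(2L)=\bigl\{x\in\R^d:\langle x,y\rangle\le\|y\|^2
\text{ for all }y\in L\bigr\}.
\]
This is a polytope in $\MK_L$. Its translates by $2L$ tile $\R^d$, so
$\vol P=2^d\det L$. For $0<V\le\vol P$ put
\[
r_L(V)=\min\bigl\{r:\vol\bigl(B(r)\cap P\bigr)\ge V\bigr\},
\qquad K_L(V)=B\bigl(r_L(V)\bigr)\cap P .
\]
The body $K_L(V)$ belongs to $\MK_L$ and, by continuity, has volume $V$.

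\begin{theorem}[\cite{HSV}]\label{th:main}
Let $0<V\le2^d\det L$. Every $K\in\MK_L$ of volume $V$ satisfies
$\diam K\ge\diam K_L(V)=2r_L(V)$.
\end{theorem}

Uniqueness will follow from a single criterion, which takes the place of
Corollary~4.3 and Proposition~4.6 of \cite{HSV}.

\begin{theorem}\label{th:criterion}
Let $0<V<2^d\det L$. If the ball $B\bigl(r_L(V)\bigr)$ contains at most
one pair of opposite facets of $P$, then $K_L(V)$ is the only extremal
body.
\end{theorem}

The lattices in the next theorem are exactly those of
\cite[Th.~2.3]{HSV}.

\begin{theorem}\label{th:list}
Let $L$ be any lattice of dimension $2$ or $3$, or $\Z^d$, or the Leech
lattice $\Lambda_{24}$, or one of $\mathsf A_d$ $(d\ge2)$, $\mathsf D_d$
$(d\ge3)$, $\mathsf E_6$, $\mathsf E_7$, $\mathsf E_8$ and their duals.
Then $K_L(V)$ is the only extremal body for every $0<V<2^d\det L$.
\end{theorem}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

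Let $\rho=\frac12\diam K$. For every $x\in P$,
\begin{equation}\label{eq:count}
\#\bigl((x+2L)\cap\inn K\bigr)\le\mathbf 1_{B(\rho)}(x).
\end{equation}
The left side is at most $1$, since half the difference of two congruent
points of $\inn K$ lies in $L\cap\inn K=\{0\}$. It is $0$ when
$\|x\|>\rho$, since $x$ is shortest in its class. Integrating
\eqref{eq:count} over the tile $P$ gives
$V\le\vol\bigl(B(\rho)\cap P\bigr)$, that is, $\rho\ge r_L(V)$. Equality
holds for $K_L(V)$, which lies in $B\bigl(r_L(V)\bigr)$. \qed

\section{Equality Cases}\label{sec:equality}

Let $K$ be an extremal body of volume $V$, and write $r=r_L(V)$ and
$B=B(r)$. Then $K\subseteq B$. Since $K$ and $B\cap P$ have the same
volume, they coincide as soon as $K\subseteq P$.

For $y\in L\setminus\{0\}$ let $H_y$ be the hyperplane
$\langle x,y\rangle=\|y\|^2$, and let $F_y=P\cap H_y$. Every facet of $P$
has this form. For $x\in P$ we have
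\begin{equation}\label{eq:tie}
x-2y\in P\iff\|x-2y\|=\|x\|\iff x\in F_y .
\end{equation}
Hence an interior point of $P$ is congruent to no other point of $P$, and
$F_y$ is symmetric about $y$. We say that $K$ {\em respects} the facet
$F_y$ if $\langle x,y\rangle\le\|y\|^2$ for all $x\in K$. Our aim is to
show that $K$ respects every facet.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[i)] Every point of $B\cap P$ is congruent to a point of $K$.
\item[ii)] If $y+W\subseteq K$ for a set $W=-W$ that spans $y^\perp$,
then $K$ respects the facet $F_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:count} have integral $V$ over $P$, so they agree
almost everywhere on $P$. The closed set $K+2L$ thus contains almost all
of the convex body $B\cap P$, and hence all of it. This is i).

Since $0\in\inn K$ and $y\notin\inn K$, there is a linear form $g$ with
$g\le1=g(y)$ on $K$. For $w\in W$, the inequalities $g(y\pm w)\le1$ give
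$g(w)=0$. So $g(x)=\langle x,y\rangle/\|y\|^2$, which proves ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
{\em Step 1: $K$ respects every facet $F_y\not\subseteq B$.} (This is the
content of \cite[Prop.~4.2]{HSV}.) If $\|y\|\ge r$, it follows from
$K\subseteq B$. Otherwise the relative interior of $F_y$ meets
$\partial B$ in a set $y+W$, where $W=-W$ is a non-empty open subset of a
sphere about $0$ in $y^\perp$. In particular $W$ spans $y^\perp$.

A point of $\partial B\cap\inn P$ is congruent to no other point of $B$,
so it lies in $K$ by Lemma~\ref{lem:basic}~i). Each point of $y+W$ is a
limit of such points, as one sees by moving it along $\partial B$ away
from $y$. Thus $y+W\subseteq K$, and Lemma~\ref{lem:basic}~ii) applies.

\smallskip
{\em Step 2: $K$ respects a facet $F_y\subseteq B$.} By the hypothesis
and Step~1, $K$ respects all facets other than $\pm F_y$. Let
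$C=F_y-y=-C$, write $\partial C$ for its boundary in $y^\perp$, and
consider the cylinder $Z=C+\R y$. Then
\begin{equation}\label{eq:prism}
P\cap Z=C+[-1,1]y=\operatorname{conv}(F_y\cup-F_y)\subseteq B .
\end{equation}

First, $K\subseteq P\cup Z$. Otherwise, by symmetry, $K$ contains a point
$w+ty$ with $t>1$ and $w\in y^\perp\setminus C$. Take $0<\alpha<1$ with
$\alpha w\in\partial C$. The segment from $\alpha w-y\in P$ to $w+ty$
crosses $H_y$ at a point $\beta w+y$ with $\beta>\alpha$. This point
satisfies all facet inequalities of $P$, so $\beta w\in C$, a
contradiction.

By \eqref{eq:prism}, each point of $Z$ is congruent to a point of
$P\cap Z$. So a point of $(\inn P)\setminus Z$ is congruent to no other
point of $P\cup Z$, and Lemma~\ref{lem:basic}~i) yields
\begin{equation}\label{eq:outside}
(B\cap\inn P)\setminus Z\subseteq K .
\end{equation}

Now let $W=\partial C\cap\inn P$. As $V<\vol P$, we have
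$P\not\subseteq B$, and so $P\not\subseteq Z$ by \eqref{eq:prism}. Hence
$\inn P$ meets $\partial Z$, necessarily on a segment
$w+[-1,1]y\subseteq P$ with $w\in\partial C$. The midpoint $w$ of this
segment then lies in $W$. Thus $W=-W$ is non-empty and open in
$\partial C$, and it spans $y^\perp$.

Each $w\in W$ has $\|w\|<\|y+w\|\le r$. So
$(1+\varepsilon)w\in B\cap\inn P$ for small $\varepsilon>0$. The open
segment from this point to $y+w$ avoids $Z$, and lies in $K$ by
\eqref{eq:outside}. Therefore $y+W\subseteq K$, and
Lemma~\ref{lem:basic}~ii) applies again.
\end{proof}

Let $R$ be the circumradius of $P$. We call a vertex of norm $R$
{\em deep}, and likewise a facet containing such a vertex. For
$V<\vol P$ we have $r<R$, so $B$ contains no deep facet.

For a deep vertex $v$ put $X(v)=(v+2L)\cap P$. All points of this set have
norm $R$, so they are deep vertices. They span $\R^d$ affinely, by
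\eqref{eq:tie} applied to the facets through $v$. Also by \eqref{eq:tie},
\begin{equation}\label{eq:deep}
\text{a facet $F_y$ is deep if $2y=x-x'$ for some $x,x'\in X(v)$.}
\end{equation}
The next proof is a parity argument of the kind introduced by
Voronoi~\cite{Vor}.

\begin{lemma}\label{lem:low}
If $d\le3$, at most one pair of opposite facets of $P$ is not deep.
\end{lemma}

\begin{proof}
The center $y$ of a facet lies on no hyperplane $H_z$ with $z\ne y$. By
\eqref{eq:tie}, the only points of $P$ congruent to it are $\pm y$. Hence
different pairs of facets give different non-zero classes in $L/2L$.

Let $X=X(v)$ for a deep vertex $v$, and let $A$ be the image of
$\frac12(X-v)$ in $L/2L$. Then $|A|=|X|$: if distinct $x,x'\in X$ had
$\frac12(x-x')\in2L$, their midpoint would be congruent to $v$ and
shorter. If the class of a facet center $y$ lies in $A-A$, then $y$ is
congruent to some $\frac12(x-x')\in P$. So $2y=\pm(x-x')$, and $F_y$ is
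deep by \eqref{eq:deep}. It therefore suffices to show that $A-A$ misses
at most one class.

If $|A|>2^{d-1}$, then $A$ meets each of its translates, and no class is
missed. As $|X|\ge d+1$, the only other case is that $d=3$ and
$X=\{x_0,\dots,x_3\}$ is the vertex set of a tetrahedron. The six pairs
in $A$ then give six different non-zero differences, as required, unless
the four elements of $A$ sum to zero. In that event $s=\frac12\sum x_i$
satisfies $s\equiv2v$, so $s-x_i\equiv v$ and $\|s-x_i\|\ge R$. But
\[
\sum_i\|s-x_i\|^2=4\|s\|^2-2\langle s,2s\rangle+\sum_i\|x_i\|^2=4R^2 .
\]
Hence $s-X=X$, which is impossible because a tetrahedron has no center of
symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:list}]
For $d\le3$, combine Lemma~\ref{lem:low} with
Theorem~\ref{th:criterion}. For the named lattices every facet is deep.
As in \cite{HSV}, we read this off from the standard descriptions of
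their cells.

For $\Z^d$, $\mathsf A_d^*$, $\mathsf D_d^*$, $\mathsf E_6^*$ and
$\mathsf E_7^*$, all vertices of $P$ have the same norm \cite{CS91}.

For $\mathsf A_d$, $\mathsf D_d$, $\mathsf E_6$, $\mathsf E_7$ and
$\mathsf E_8=\mathsf E_8^*$, the facet centers are the roots, and the
Weyl group permutes them transitively \cite[Chap.~21]{CS}. Since some
facet is deep, all are.

For $\Lambda_{24}$, the facet centers are the vectors of squared norm $4$
and $6$, and each of these two sets is one orbit of the automorphism
group \cite[Chap.~10 and Chap.~21, Th.~10]{CS}. There is a deep vertex
$v$, of type $\mathsf A_{24}$, for which $\frac12X(v)$ consists of $25$
points whose squared distances take both values $4$ and $6$
\cite[Chap.~23]{CS}. By \eqref{eq:deep}, both orbits consist of deep
facets.
\end{proof}

\section{Some Consequences and Remarks}\label{sec:remarks}

We turn to the value $V=2^d\det L$, for which $K_L(V)=P$ and $r=R$.
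Nothing in this section is needed for the theorems above.

\begin{proposition}\label{prop:counter}
For $L=\Z^d$, $d\ge3$, and $V=2^d$, the cube $P=[-1,1]^d$ is not the only
extremal body.
\end{proposition}

\begin{proof}
For $x\in\R^3$ put $x_0=-(x_1+x_2+x_3)$, and let
\[
Q=\bigl\{x\in\R^3:|x_i-x_j|\le2\text{ for }0\le i<j\le3\bigr\},
\]
a linear image of the rhombic dodecahedron. Integers that have sum zero
and differ pairwise by at most $1$ all vanish, so $Q\in\MK_{\Z^3}$.

According to which $x_k$ is least, $Q$ splits into the four
parallelepipeds $Q_k=\{x:0\le x_i-x_k\le2\text{ for }i\ne k\}$. The map
$x\mapsto(x_i-x_0)_{i=1}^3$ has determinant $4$, so $\vol Q_0=2$.
Permutations of $x_0,\dots,x_3$ preserve $\Z^3$ and hence volume. Thus
$\vol Q=8$.

At a non-zero vertex of $Q_k$, the quadruple $(x_0,\dots,x_3)$ is a
permutation of $(1,1,-1,-1)$ or of $\pm\frac12(3,-1,-1,-1)$. There
$x_1^2+x_2^2+x_3^2$ equals $3$, $\frac{11}4$ or $\frac34$, so
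$Q\subseteq B(\sqrt3)$. Consequently $Q\times[-1,1]^{d-3}$ is extremal.
It differs from the cube, as it has a point with $x_1=\frac32$.
\end{proof}

The step that fails in \cite{HSV} is in the proof of Corollary~4.4. It
asserts that an extremal body stays extremal when intersected with a
slightly smaller ball. By Theorem~\ref{th:list}, $Q$ does not. For some
lattices the conclusion can be reached in another way.

\begin{proposition}
Let $L$ be a planar lattice or one of $\mathsf A_d^*$, $\mathsf E_8$,
$\Lambda_{24}$. Then $P$ is the only extremal body for $V=2^d\det L$.
\end{proposition}

\begin{proof}
Let $K$ be extremal. Let $S$ be the set of deep vertices $v$ for which
$X(v)$ consists of $d+1$ points or of $d$ antipodal pairs. For $v\in S$
there is a vector $u\ne0$ with $\langle u,x\rangle\ge0$ for all
$x\in X(v)\setminus\{v\}$. For small $\varepsilon>0$, all points
congruent to $v+\varepsilon u$ and different from it then lie outside
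$B(R)$. Since $K+2L=\R^d$ by Lemma~\ref{lem:basic}~i), we get
$v+\varepsilon u\in K$. Hence $S\subseteq K$.

In the plane, $P$ is a rectangle or a hexagon inscribed in a circle. For
$\mathsf A_d^*$ it is a permutohedron, with $d+1$ tiles meeting at each
vertex \cite{CS91}. In these cases $S$ contains every vertex, so $K=P$.

For $\mathsf E_8$ the deep holes are cross-polytopes \cite{CS91}, and for
$\Lambda_{24}$ the vertices of type $\mathsf A_{24}$ belong to $S$. By
the proof of Theorem~\ref{th:list}, $S$ therefore meets every facet
$F_y$. The set $W=(S\cap F_y)-y$ consists of non-zero vectors, satisfies
$W=-W$, and is invariant under the stabilizer of $y$. This stabilizer is
the Weyl group of $\mathsf E_7$ or one of the groups $\mathrm{Co}_2$,
$\mathrm{Co}_3$, and it acts irreducibly on $y^\perp$ \cite{Atlas}. So
$W$ spans $y^\perp$, and Lemma~\ref{lem:basic}~ii) gives $K=P$.
\end{proof}

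For the other lattices of Theorem~\ref{th:list} we do not decide
uniqueness at $V=2^d\det L$. Nor do we decide whether the conjecture of
\cite{HSV} holds for every lattice when $V<2^d\det L$.

\end{document}
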